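\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\p}{\textrm{Prob}}
\newcommand{\s}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Many paths, which-way markers, and the limits of quantum erasure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much interference a quantum eraser can always restore in an interferometer with any number $N$ of paths and any pure marker states. One fixed measurement, followed by phase shifts, gives every pair of paths a visibility of at least $\pi/4$, and this constant is optimal. We find the exact worst-case fidelity for every success probability and every marker dimension. We also show that erasure without any error is always possible with probability $(2-o(1))/N$, which is optimal up to a factor of $1.21$. If the paths may have unequal transmissions, the constant $2$ is sharp. For four and six paths the worst-case probabilities are exactly $2/3$ and $1-1/\sqrt3$.
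\end{abstract}

\maketitle


\section{Introduction}

A particle that leaves a record of its path stops interfering, and a suitable measurement of the record brings the interference back.\cite{SD,SEW} In this paper we ask how far this quantum erasure survives when there are many paths and the record is arbitrary.

We start from the Mach-Zehnder model of Ferrari and Braunecker,\cite{FB} which has two paths and two orthogonal marker states. Two-path erasure is understood quantitatively,\cite{EB} and for many paths there are duality relations that bound the restored visibility from above.\cite{C} The closest earlier work treats the eraser as a case of environment-assisted correction.\cite{GW,Bu} Buscemi, Chiribella, and D'Ariano\cite{BCD} showed that the marking can be undone completely, in every run, if there are at most three paths or if the marker states are orthogonal. They also showed that this fails in general from four paths on. The same threshold appears for the coherence that can be prepared by measuring a purifying system: the upper bounds of Regula, Lami, and Streltsov\cite{RLS} and of Zhao \emph{et al.}\cite{Z} are always attained in dimensions two and three, but not beyond. These results do not say how large the failure can be, or whether any fixed fraction of the interference survives as the number $N$ of paths grows.

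In this paper we answer this question exactly. If a fraction $p$ of the runs is to be kept, the best fidelity that can be guaranteed for all $N$ and all pure marker states is
\begin{equation}\label{main}
F_\infty(p)=\frac{\pi}{4p}\,\operatorname{erf}^2\!\Big(\sqrt{-\ln(1-p)}\Big).
\end{equation}
Thus $F_\infty(1)=\pi/4$ and $F_\infty(1/2)\approx0.91$. We obtain the corresponding exact curve for every marker dimension (Secs.~\ref{era} and \ref{worst}), and we show that the upper bounds of Refs.~\onlinecite{RLS} and \onlinecite{Z} can be reversed with the optimal factor $\pi/4$. We then turn to erasure without any error, for which we extend Ball's complex plank theorem\cite{Ball} (Sec.~\ref{exact}) and solve the case of a two-level marker (Sec.~\ref{two}). To our knowledge these results are new. The known tools are credited where they are used.

We first recall the experiment of Ref.~\onlinecite{FB}. An excited atom crosses the interferometer and emits a photon in the state $\s{A}$ or $\s{B}$, according to its path. The two exit detectors then click equally often. An auxiliary atom may absorb the photon from the mode $(\s{A}+\s{B})/\sqrt2$, and in those runs the particle always reaches the same detector. An ideal absorber does so in half of the runs.


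\section{The multipath interferometer}

We denote the paths by $\s{1},\dots,\s{N}$. A first multiport beam splitter prepares the state
\begin{equation}
\s{+}=\frac{1}{\sqrt N}\sum_{j=1}^N\s{j},
\end{equation}
and a second one applies the inverse transformation. A particle that arrives at the second beam splitter in the state $\rho$ reaches the bright detector $D_X$ with probability $\p\{X\}=\bra{+}\rho\s{+}$. This is $1$ for an undisturbed particle and $1/N$ for a classical mixture of the paths. If only the paths $i$ and $j$ are recombined, the fringes have the visibility
\begin{equation}
V_{ij}=\frac{2|\rho_{ij}|}{\rho_{ii}+\rho_{jj}}.
\end{equation}


\section{Which-way entangler}\label{ent}

Between the beam splitters the particle interacts with a marker,
\begin{equation}
\s{j}\longrightarrow\s{j}\otimes\s{m_j}.
\end{equation}
The $\s{m_j}$ are arbitrary known unit vectors in $\mathbb C^d$. We assume throughout that the whole marker can be measured. Some such assumption is needed, because an inaccessible copy of the record prevents erasure even for two paths.

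We can always reduce the marker dimension to $d\le\sqrt N$ without affecting the particle. This is the known rank bound for extreme correlation matrices,\cite{LT} which we recall in physical terms. Suppose that the marker states span $\mathbb C^d$ and that $d^2>N$. Then there is a Hermitian $B\ne0$ with $\bra{m_j}B\s{m_j}=0$ for all $j$. Because the states span the space, the extreme eigenvalues of $B$ satisfy $b_-<0<b_+$. Consider the measurement with the two elements
\begin{equation}
\frac{b_+I-B}{b_+-b_-},\qquad \frac{B-b_-I}{b_+-b_-}.
\end{equation}
Its outcome probabilities do not depend on $j$, and both elements are singular. Each outcome therefore leaves a which-way entangler of smaller dimension, and we repeat until $d^2\le N$.

For $N\le3$ we end with $d=1$, so that only known phases remain. This is the result of Ref.~\onlinecite{BCD}. For $N\le8$ we end with at most a two-level marker.


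\section{Quantum eraser}\label{era}

We now construct an eraser that reaches Eq.~\eqref{main} with a measurement that does not depend on the marker states.

A general \emph{eraser} acts in two steps. First the marker is measured. Any measurement can be refined to one with elements $\s{v_k}\bra{v_k}$, where $\sum_k\s{v_k}\bra{v_k}=I$ and the sum may be an integral. The outcome $k$ acts on the particle as
\begin{equation}
Z_k=\sum_j z_{kj}\s{j}\bra{j},\qquad z_{kj}=\ip{v_k}{m_j}.
\end{equation}
Then an operation that depends on $k$ is applied to the particle. It has Kraus operators $R_{kl}$ with $\sum_lR_{kl}^\dagger R_{kl}\le I$, and the missing probability corresponds to discarded runs. The accepted runs are described by
\begin{equation}
\Lambda(\rho)=\sum_{k,l}R_{kl}Z_k\,\rho\,Z_k^\dagger R_{kl}^\dagger .
\end{equation}
The success probability and the conditional entanglement fidelity are
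\begin{equation}\label{pF}
p=\frac{\tr\Lambda(I)}{N},\qquad
F=\frac{1}{pN^2}\sum_{k,l}|\tr R_{kl}Z_k|^2 .
\end{equation}

All the erasers that we construct use only diagonal $R_{kl}$, that is, a phase shifter and an attenuator in each path. For these, $F$ is simply $\p\{X|\text{accepted}\}$ for the input $\s{+}$. The absorbing atom of Ref.~\onlinecite{FB} is the special case with one accepted outcome and no correction. An eraser with $p=1$ does not allow signalling, because the outcome $k$ has to be sent to the interferometer.

Let the outcome $\s{v}$ be distributed according to a probability measure with $\E\,\s{v}\bra{v}=I$, which defines a measurement. We use two choices. In the \emph{spherical} measurement, $\s{v}$ is uniform on the sphere of radius $\sqrt d$. In the \emph{Gaussian} measurement, its components are independent standard complex Gaussian variables. For a marker consisting of one photon in $d$ modes, the latter is heterodyne detection of the modes. The resulting ensembles of particle states are the Scrooge ensembles of Ref.~\onlinecite{JRW}.

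By unitary invariance, the modulus of $z_j=\ip{v}{m_j}$ has the same distribution for all $j$. Let $x$ be a variable with this distribution. For the spherical measurement
\begin{equation}\label{tail}
\p\{x>t\}=(1-t^2/d)^{d-1},\qquad 0\le t<\sqrt d,
\end{equation}
and for the Gaussian one $\p\{x>t\}=e^{-t^2}$.

After the outcome $v$ we multiply the amplitude in path $j$ by $y_j/z_j$, where
\begin{equation}
y_j=\min(|z_j|,\tau).
\end{equation}
This removes the phases and cuts large amplitudes down to a level $\tau$, as in the Procrustean filtering of a known pure state.\cite{BBPS,St} The total action on the particle is $Y=\sum_jy_j\s{j}\bra{j}$. We have $\E\,Y=\mu I$ and $\E\,Y^2=pI$, and Eq.~\eqref{tail} gives
\begin{subequations}\label{mup}
\begin{align}
\mu&=\E\min(x,\tau)=\int_0^\tau(1-t^2/d)^{d-1}\,\mathrm dt,\\
p&=\E\min(x,\tau)^2=1-(1-\tau^2/d)^d .
\end{align}
\end{subequations}
Every $0<p\le1$ is obtained for exactly one $\tau\le\sqrt d$, and we define
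\begin{equation}\label{Fd}
F_d(p)=\mu^2/p .
\end{equation}
Separating $Y$ into its mean and its fluctuation, we find
\begin{align}
\Lambda(\rho)&=\mu^2\rho+\E\big[(Y-\mu)\,\rho\,(Y-\mu)\big]\nonumber\\
&=p\,\big[F_d\,\rho+(1-F_d)\,\mathcal D(\rho)\big].\label{split}
\end{align}
Here $\mathcal D$ is a trace-preserving dephasing channel, because $\E(Y-\mu)^2=(p-\mu^2)I$. The output thus contains the undisturbed input with weight $F_d(p)$, and in particular $F\ge F_d(p)$. For example, $F_2(1)=8/9$ and $F_3(1)=64/75$. By Sec.~\ref{ent}, the fidelity $F_{\lfloor\sqrt N\rfloor}(p)$ is available for any marker.

For the Gaussian measurement, $\mu=(\sqrt\pi/2)\operatorname{erf}\tau$ and $p=1-e^{-\tau^2}$, where $\tau=\infty$ is allowed. Equation~\eqref{split} then holds with the function $F_\infty$ of Eq.~\eqref{main}.

The Gaussian measurement also controls each pair of paths. Let $\kappa=|\ip{m_i}{m_j}|$. Up to a fixed phase, the pair $(z_i,z_j)$ has the distribution of
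\begin{equation}
\big(\sqrt\kappa\,g_0+\sqrt{1-\kappa}\,g_1,\ \sqrt\kappa\,g_0+\sqrt{1-\kappa}\,g_2\big),
\end{equation}
with independent standard complex Gaussian variables $g_0,g_1,g_2$. For fixed $g_0$, the variables $y_i$ and $y_j$ are independent and identically distributed. Hence, for the input $\s{+}$,
\begin{equation}\label{pair}
V_{ij}=\frac{\E\,y_iy_j}{p}=\frac{\E\big[(\E[y_i|g_0])^2\big]}{p}\ge\frac{\mu^2}{p}=F_\infty(p).
\end{equation}

We see that all pairs of paths recover a visibility of at least $\pi/4$ at the same time, without any run being discarded. Because the bounds do not involve $N$, they also apply to $n$ interferometers regarded as a single one with $N^n$ paths. A joint measurement of the $n$ markers restores the whole $n$-particle state with fidelity at least $\pi/4$, however large $n$ is.


\section{Worst-case entangler}\label{worst}

One might expect that a measurement adapted to the marker states, or a more general correction, would give a better guarantee. We now show that it does not: \emph{for every $d\ge2$, $0<p\le1$, and $\epsilon>0$ there are finitely many marker states in $\mathbb C^d$ for which every eraser with success probability $p$ has $F\le F_d(p)+\epsilon$.}

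Consider any eraser. Write $\s{v_k}=\sqrt{q_kd}\,\s{\psi_k}$ with unit vectors $\s{\psi_k}$, so that $\sum_kq_k=1$, and put
\begin{subequations}
\begin{align}
x_{kj}&=\sqrt d\,|\ip{\psi_k}{m_j}|,\\
y_{kj}&=x_{kj}\Big(\sum_l\|R_{kl}\s{j}\|^2\Big)^{1/2}\le x_{kj}.
\end{align}
\end{subequations}
A bar will denote the average over $j$. Equation~\eqref{pF} gives
\begin{equation}\label{conv1}
p=\sum_kq_k\overline{y_k^2},\qquad pF\le\sum_kq_k\big(\overline{y_k}\big)^2 .
\end{equation}
The second relation is the triangle inequality for the sum over $j$ of the vectors whose $l$th components are $\bra{j}R_{kl}\s{j}z_{kj}$.

Let $\tau$ and $\mu$ belong to $p$ through Eq.~\eqref{mup}, let $\lambda=\mu/\tau$, and define
\begin{equation}
f_a(x)=\max_{0\le y\le x}\,(2ay-\lambda y^2),\qquad 0\le a\le\sqrt d .
\end{equation}
The maximum is attained at $y=\min(x,a/\lambda)$. With $a=\overline{y_k}$ we have
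\begin{equation}\label{conv2}
\big(\overline{y_k}\big)^2-\lambda\overline{y_k^2}
=\overline{2ay_k-\lambda y_k^2}-a^2
\le\overline{f_a(x_k)}-a^2 .
\end{equation}

We now choose the marker states. Take finite sets of unit vectors whose empirical distributions converge weakly to the uniform distribution. The functions $m\mapsto f_a(\sqrt d\,|\ip{\psi}{m}|)$, indexed by $a$ and the unit vector $\psi$, are uniformly bounded and equicontinuous. Their averages therefore converge uniformly in $a$ and $\psi$. For a sufficiently large set,
\begin{equation}\label{conv3}
\overline{f_a(x_k)}\le\E f_a(x)+p\epsilon
\end{equation}
holds for every $a$ and every outcome of every measurement, with $x$ distributed as in Eq.~\eqref{tail}.

It remains to maximize $K(a)=\E f_a(x)-a^2$. Its derivative is
\begin{equation}
K'(a)=2\big[\E\min(x,a/\lambda)-a\big].
\end{equation}
The ratio $\E\min(x,\sigma)/\sigma$ does not increase with $\sigma$ and equals $\lambda$ at $\sigma=\tau$. Hence $K'\ge0$ for $a\le\lambda\tau=\mu$ and $K'\le0$ for $a\ge\mu$. It follows that $K(a)\le K(\mu)=\mu^2-\lambda p$. We multiply Eq.~\eqref{conv2} by $q_k$, sum over $k$, and use Eqs.~\eqref{conv1} and \eqref{conv3} to obtain
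\begin{equation}
pF-\lambda p\le\mu^2-\lambda p+p\epsilon ,
\end{equation}
which is the claim. Together with Eq.~\eqref{split} it gives
\begin{equation}\label{minmax}
\inf_{N,\ m_j\in\mathbb C^d}\ \ \sup_{\text{erasers with given }p}F=F_d(p).
\end{equation}
Dominated convergence in Eq.~\eqref{mup} shows that $F_d(p)\to F_\infty(p)$ as $d\to\infty$. This proves that Eq.~\eqref{main} is the exact worst case over all markers.

The constant in Eq.~\eqref{pair} is optimal too. At $p=1$ a two-level marker is enough to see this. Take many pairs of orthogonal marker states, spread uniformly over the Bloch sphere. For such a pair $x_{ki}^2+x_{kj}^2=2$, and any deterministic eraser with diagonal corrections has $V_{ij}\le\sum_kq_kx_{ki}x_{kj}$. As in Eq.~\eqref{conv3}, the average of this bound over the pairs tends to $2\int_0^1\sqrt{\xi(1-\xi)}\,\mathrm d\xi=\pi/4$, uniformly in the measurement.

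These results also apply to an arbitrary mixed state $\rho$, whose purification can be written as $\sum_j\sqrt{\rho_{jj}}\,\s{j}\otimes\s{m_j}$. The $l_1$ coherence of assistance $C_a$ is the largest average of $\sum_{i\ne j}|\phi_i\phi_j|$ over the decompositions of $\rho$ into pure states $\phi$. The fidelity of assisted distillation $F_A(\rho,M)$ is the best fidelity with an $M$-level maximally coherent state that can be reached by measuring the purifying system and applying incoherent operations. Let $F_0(M)$ be the corresponding fidelity for the pure state $\sum_j\sqrt{\rho_{jj}}\,\s{j}$, and let $C_0=\sum_{i\ne j}\sqrt{\rho_{ii}\rho_{jj}}$. Then
\begin{subequations}
\begin{align}
\frac\pi4\,C_0&\le C_a(\rho)\le C_0,\\
\frac\pi4\,F_0(M)&\le F_A(\rho,M)\le F_0(M).
\end{align}
\end{subequations}
The upper bounds are those of Refs.~\onlinecite{Z} and \onlinecite{RLS}. The first lower bound follows from Eq.~\eqref{pair} at $p=1$. The second follows from Eq.~\eqref{split} at $p=1$, if we afterwards apply the operation that is optimal for the pure state.

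Neither factor $\pi/4$ can be increased. For $\rho_{jj}=1/N$ we have\cite{RLS} $F_A(\rho,N)=\max\sum_k(\sum_j|z_{kj}|)^2/N^2$, which is the fidelity of an eraser with $p=1$. Moreover $F_0(N)=1$, $C_0=N-1$, and $C_a=NF_A(\rho,N)-1$. By Eq.~\eqref{minmax} both ratios come arbitrarily close to $\pi/4$.


\section{Exact eraser}\label{exact}

In Ref.~\onlinecite{FB} the accepted runs show perfect interference. We now ask how many runs can be kept if we insist on this.

We call an eraser \emph{exact}, with transmissions $0<s_j\le1$, if
\begin{equation}
\Lambda(\rho)=S^{1/2}\rho\,S^{1/2},\qquad S=\sum_js_j\s{j}\bra{j}.
\end{equation}
The entangler and the eraser together then act as a set of attenuators. If all $s_j$ equal $p$, every input is restored perfectly with probability $p$. Unequal $s_j$ can be used to balance an unevenly illuminated interferometer.

An exact eraser exists if and only if some measurement satisfies
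\begin{equation}\label{crit}
\sum_k\min_j\frac{|z_{kj}|^2}{s_j}\ge1 .
\end{equation}
Indeed, exactness means that $R_{kl}Z_k=\gamma_{kl}S^{1/2}$ with $\sum_{k,l}|\gamma_{kl}|^2=1$. Applying this to $\s{j}$ gives $s_j\sum_l|\gamma_{kl}|^2\le|z_{kj}|^2$, and hence Eq.~\eqref{crit}. Conversely, we choose $\gamma_k^2\le\min_j|z_{kj}|^2/s_j$ with $\sum_k\gamma_k^2=1$, discard the outcomes with $\gamma_k=0$, and otherwise multiply path $j$ by $\gamma_k\sqrt{s_j}/z_{kj}$.

Ball's complex plank theorem\cite{Ball} states that if $\sum_js_j\le1$, there is a unit vector $\s{\psi}$ with $|\ip{\psi}{m_j}|^2\ge s_j$ for all $j$. A single absorbing mode therefore gives an exact eraser whenever $\sum_js_j\le1$. For orthogonal marker states a single mode can do no better. We show that with several outcomes the threshold for small transmissions is twice as large: \emph{for any marker states, an exact eraser exists whenever}
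\begin{equation}\label{twobound}
\sum_js_j\Big(1+\tfrac12\sqrt{s_j}\Big)^2\le2 .
\end{equation}

The main step is the following extension of Ball's theorem, which is the case $T=0$. \emph{Let $T$ be Hermitian, and let $t_j>0$ with $\sum_jt_j=1$. Then there is a unit vector $\s{\psi}$ such that for all $j$}
\begin{equation}\label{plank}
t_j\le|\ip{m_j}{\psi}|^2\,\big(1+\bra{m_j}T\s{m_j}-\bra{\psi}T\s{\psi}\big).
\end{equation}

To prove it we add an external field to the maximum-principle argument of Ortega-Moreno\cite{OM} and of Glazyrin, Karasev, and Polyanskii.\cite{GKP} Let $\s{\psi}$ maximize
\begin{equation}
H(\psi)=\sum_it_i\ln|\ip{m_i}{\psi}|^2-\bra{\psi}T\s{\psi}
\end{equation}
on the unit sphere. Fix $j$ and put $\xi_j=|\ip{m_j}{\psi}|^2>0$. If $\xi_j=1$, Eq.~\eqref{plank} reads $t_j\le1$. Otherwise we choose the phase of $\s{\psi}$ so that $\s{\psi}=\sqrt{1-\xi_j}\,\s{e}+\sqrt{\xi_j}\,\s{m_j}$, with a unit vector $\s{e}$ orthogonal to $\s{m_j}$. For complex $u$ let
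\begin{equation}
\s{\psi_u}=\frac{\s{e}+u\s{m_j}}{\sqrt{1+|u|^2}},\qquad \xi=\frac{|u|^2}{1+|u|^2},
\end{equation}
so that $\psi=\psi_{u_0}$ with $u_0=\sqrt{\xi_j/(1-\xi_j)}$. With $a=\bra{e}T\s{e}$, $b=\bra{e}T\s{m_j}$, and $c=\bra{m_j}T\s{m_j}$ we have $H(\psi_u)=G(\xi,u)$, where
\begin{subequations}
\begin{align}
G(\xi,u)={}&t_j\ln\xi+(1-t_j)\ln(1-\xi)+h(u)\nonumber\\
&-(1-\xi)\big[a+2\operatorname{Re}(bu)\big]-\xi c,\\
h(u)={}&\sum_{i\ne j}t_i\ln\big|\ip{m_i}{e}+u\ip{m_i}{m_j}\big|^2 .
\end{align}
\end{subequations}

Now regard $\xi$ and $u$ as independent variables, and fix $\xi_j<\xi<1$. The function $G(\xi,u)$ is subharmonic in $u$. Its maximum on the disk $|u|^2\le\xi/(1-\xi)$, which contains $u_0$, is therefore attained at a boundary point $u_1$. Hence
\begin{equation}
G(\xi,u_0)\le G(\xi,u_1)=H(\psi_{u_1})\le H(\psi)=G(\xi_j,u_0).
\end{equation}
It follows that $\partial_\xi G(\xi_j,u_0)\le0$, that is,
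\begin{equation}
\frac{t_j}{\xi_j}-\frac{1-t_j}{1-\xi_j}+a+2\operatorname{Re}(bu_0)-c\le0 .
\end{equation}
We multiply by $1-\xi_j$ and use
\begin{equation}
(1-\xi_j)\big[a+2\operatorname{Re}(bu_0)\big]=\bra{\psi}T\s{\psi}-\xi_jc .
\end{equation}
The result is $t_j/\xi_j-1+\bra{\psi}T\s{\psi}-c\le0$, which is Eq.~\eqref{plank}.

We can now build the eraser. By Eq.~\eqref{twobound} we may choose $t_j\ge s_j(2+\sqrt{s_j})^2/8$ with $\sum_jt_j=1$. Let $T$ be any density matrix on $\mathbb C^d$, take $\s{\psi}$ from Eq.~\eqref{plank}, and put $w=\bra{\psi}T\s{\psi}$. The largest eigenvalue of $\s{m_j}\bra{m_j}+\s{\psi}\bra{\psi}$ is $1+\sqrt{\xi_j}$, so that $\bra{m_j}T\s{m_j}\le1+\sqrt{\xi_j}-w$. If $\xi_j<s_j$, we obtain
\begin{equation}
t_jw\le\xi_jw\big(2+\sqrt{s_j}-2w\big)\le\xi_j\frac{(2+\sqrt{s_j})^2}{8}\le\frac{\xi_jt_j}{s_j}.
\end{equation}
Thus $s_jw\le\xi_j$. The same is true if $\xi_j\ge s_j$, because $w\le1$. Equation~\eqref{plank} also gives $\xi_j\ge t_j/2\ge s_j/4$. The vector $\s{v}=(\max_js_j/\xi_j)^{1/2}\s{\psi}$ therefore satisfies $\bra{v}T\s{v}\le1$ and belongs to the compact set
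\begin{equation}
\mathcal K=\big\{v:\ \|v\|\le2,\ |\ip{v}{m_j}|^2\ge s_j\text{ for all }j\big\}.
\end{equation}

Let $A$ range over the convex hull of the operators $\s{v}\bra{v}$ with $v\in\mathcal K$. By the minimax theorem,
\begin{equation}
\min_A\max_T\,\tr TA=\max_T\min_A\,\tr TA\le1 .
\end{equation}
There are thus finitely many $v_k\in\mathcal K$ and probabilities $\pi_k$ with $\sum_k\pi_k\s{v_k}\bra{v_k}\le I$. We complete the operators $\pi_k\s{v_k}\bra{v_k}$ to a measurement. It satisfies Eq.~\eqref{crit}, which proves that Eq.~\eqref{twobound} is sufficient.

The constant $2$ cannot be raised, however small the transmissions are. Give the Bloch sphere total area $1$ and fix a small $\epsilon>0$. By Vitali's theorem there are disjoint open caps of area at most $\epsilon$ that miss only a null set. We cover this set by open caps of total area at most $\epsilon$ and pass to a finite subcover of the sphere. Its areas satisfy $a_j\le\epsilon$ and $\sum_ja_j\le1+\epsilon$. Let $\s{m_j}$ be the state opposite to the center of cap $j$. This cap consists of the states with $|\ip{\psi}{m_j}|^2<a_j$. For $s_j=(2+\epsilon)a_j$ and any measurement we then have
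\begin{equation}
\sum_k\min_j\frac{|z_{kj}|^2}{s_j}\le\sum_k\frac{\|v_k\|^2}{2+\epsilon}=\frac{2}{2+\epsilon}<1 .
\end{equation}
No exact eraser exists, although the left side of Eq.~\eqref{twobound} tends to $2$ as $\epsilon\to0$.

Finally, let $P_N$ be the largest probability of perfect restoration that can be guaranteed for $N$ paths. The equal transmissions $s_j=4/(\sqrt{2N}+1)^2$ satisfy Eq.~\eqref{twobound}, and therefore
\begin{equation}\label{PN}
P_N\ge\frac{4}{(\sqrt{2N}+1)^2}.
\end{equation}
This exceeds the value $1/N$ that follows from Ball's theorem for every $N\ge3$, and it is twice that value in the limit.


\section{Two-level marker}\label{two}

For a two-level marker the best probability of perfect restoration has a geometric meaning. Let $\Pi$ be the convex hull of the Bloch vectors $\mathbf n_j$ of the marker states, and let $r$ be the radius of the largest ball in $\Pi$. For four paths, Helm and Strunz\cite{HS} used the volume of $\Pi$ to indicate that the decoherence is not a mixture of phase shifts. We show that for any number of paths
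\begin{equation}\label{inr}
p_{\max}=1-r .
\end{equation}

A measurement has the form $\s{v_k}\bra{v_k}=q_k(I-\mathbf u_k\cdot\boldsymbol\sigma)$, with unit vectors $\mathbf u_k$, $\sum_kq_k=1$, and $\sum_kq_k\mathbf u_k=0$. By Eq.~\eqref{crit}, the best probability for this measurement is
\begin{equation}
1-\sum_kq_k\max_j\mathbf u_k\cdot\mathbf n_j .
\end{equation}
If the ball has center $\mathbf c$, then $\max_j\mathbf u\cdot\mathbf n_j\ge\mathbf u\cdot\mathbf c+r$ for every unit vector $\mathbf u$, and so $p_{\max}\le1-r$. For $r>0$, equality holds when the $\mathbf u_k$ are the outward normals of the faces that touch the ball. Suitable weights $q_k$ exist because the convex hull of these normals contains the origin; otherwise the ball could be moved away from all these faces and enlarged. For $r=0$ the set $\Pi$ lies in a plane, and we use its two normals. This proves Eq.~\eqref{inr}.

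The worst case follows from a theorem of Fejes T\'oth.\cite{FT} If $N\ge4$ caps of angular radius $\theta$ cover the sphere, then
\begin{equation}\label{FTb}
\cos\theta\le r_N=\frac{1}{\sqrt3}\cot\frac{\pi N}{6(N-2)} .
\end{equation}
If $\mathbf c=0$, the caps with $\cos\theta=r$ around the $\mathbf n_j$ cover the sphere, and so $r\le r_N$.

A standard projective argument removes the restriction on $\mathbf c$. Use coordinates $(\zeta,\boldsymbol\eta)$ along and across $\mathbf c$, and let $\zeta_\pm=|\mathbf c|\pm r$, which lie in $(-1,1)$ for $r>0$. For $|\beta|<1$ the map
\begin{equation}
(\zeta,\boldsymbol\eta)\longmapsto\frac{\big(\zeta-\beta,\ \sqrt{1-\beta^2}\,\boldsymbol\eta\big)}{1-\beta\zeta}
\end{equation}
preserves the unit sphere and maps segments in the unit ball to segments. Choose $\beta$ so that $\zeta_\pm$ go to opposite points $\pm r'$. The ball becomes a centered ellipsoid with semiaxes $r'$, $\sqrt{rr'}$, $\sqrt{rr'}$. The difference $\operatorname{artanh}\zeta_+-\operatorname{artanh}\zeta_-$ is unchanged by the map and is at least $2\operatorname{artanh}r$, so $r'\ge r$. The image of $\Pi$ thus contains the centered ball of radius $r$, and again $r\le r_N$.

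Every two-level marker therefore has $p_{\max}\ge1-r_N$. Equality holds for the regular tetrahedron, octahedron, and icosahedron. By Sec.~\ref{ent}, the bound applies to markers of any dimension if $4\le N\le8$. As a result,
\begin{equation}
P_4=\frac23,\qquad P_6=1-\frac{1}{\sqrt3}.
\end{equation}

For large $N$ the sphere can be covered by $N$ equal caps whose area fraction $a=(1-\cos\theta)/2$ satisfies $Na\to2\pi/\sqrt{27}$, the density of the hexagonal covering.\cite{K,FT} Marker states at their centers have $r\ge\cos\theta$, and hence $p_{\max}\le2a$. This agrees with $1-r_N$ to leading order, so the worst two-level marker has $Np_{\max}\to4\pi/\sqrt{27}\approx2.42$. Together with Eq.~\eqref{PN}, we obtain for arbitrary markers
\begin{equation}\label{gap}
2\le\liminf_{N\to\infty}NP_N\le\limsup_{N\to\infty}NP_N\le\frac{4\pi}{\sqrt{27}} .
\end{equation}


\section{Conclusion}

We have extended the two-path quantum eraser to any number of paths and any pure marker states. Beyond three paths the marking cannot always be undone, but the loss is bounded. A fixed measurement followed by phase shifts restores a fidelity of $\pi/4$, and discarding runs raises this value along the curve of Eq.~\eqref{main}. No eraser that first measures the marker and then acts on the particle can guarantee more.

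Perfect restoration is much more costly. A fidelity $1-\delta$ can be guaranteed with a probability of about $6\delta$ for small $\delta$, whatever the number of paths, whereas the guaranteed probability of fidelity $1$ decreases as $1/N$.

Two questions remain open. The constant $2$ in Eq.~\eqref{twobound} is sharp for unequal transmissions, but for equal transmissions and markers of more than two levels we have not closed the gap in Eq.~\eqref{gap}. Also, Eq.~\eqref{minmax} is the worst case over all $N$. For a fixed $N\ge4$ we have the lower bound $F_{\lfloor\sqrt N\rfloor}(p)$ and have not determined the exact curve.


\end{document}
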